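\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newtheorem{conj}{Conjecture}
\theoremstyle{remark}\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\cK}{\mathcal K}
\newcommand{\tV}{\widetilde V}
\newcommand{\tC}{\widetilde C}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Dual quermassintegrals without origin symmetry]{The Brunn-Minkowski inequality for dual quermassintegrals without origin symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For origin-symmetric convex bodies in $\R^n$, the Brunn-Minkowski inequality for the $q$-th dual quermassintegral, $q>0$, is now known to hold exactly when $q\le n+2$. We weaken or remove the symmetry assumption. First, for $q=n+1$ we prove the inequality, with its equality cases, for all bodies with centroid at the origin. Secondly, for $0<q\le n+1$ we prove it for bodies invariant under any orthogonal group without nonzero fixed vectors. Thirdly, in the plane we extend Hadwiger's inequality for the moment of inertia to every exponent in $(0,2]$, which covers arbitrary convex bodies in the sharp range $2<q\le4$. We also show that, with no condition on the position of the origin, the inequality holds only for $q\le1$ and $q=n$. As an application, centered bodies are determined by their $(1,n+1)$-th dual curvature measures.
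\end{abstract}

\maketitle

\section{Introduction}\label{sec-1}

Let $n\ge2$, and let $\cK_o^n$ be the class of convex bodies in $\R^n$ with the origin in their interiors. For $q>0$, the $q$-th dual quermassintegral of $K\in\cK_o^n$, which goes back to Lutwak \cite{Lut75}, is
\[
\tV_q(K)=\frac1n\int_{\bS^{n-1}}\rho_K(u)^q\,du=\frac qn\int_K|x|^{q-n}\,dx .
\]
It is homogeneous of degree $q$, and $\tV_n$ is the volume. This paper concerns the inequality
\begin{equation}\label{BM}
\tV_q(K+L)^{\frac1q}\ge\tV_q(K)^{\frac1q}+\tV_q(L)^{\frac1q}.
\end{equation}

Xi and Zhang \cite{XZ22} proved \eqref{BM} on $\cK_o^n$ for $q\le1$. Sadovsky and Zhang \cite{SZ25} proved it for origin-symmetric bodies when $q\le n$, and asked about larger $q$. Li, Wan and Zhang \cite{LWZa} found counterexamples in $\cK_o^n$ for $q>n$ and origin-symmetric ones for $q>n+2$. They deduced the symmetric case $q=n+2$ from an inequality of Hadwiger \cite{Had56}, treated unconditional bodies for $q\le n+1$ (see also Hu and Ivaki \cite{HI26}), and conjectured the symmetric case for $n<q<n+2$. That conjecture was proved by the same authors \cite{LWZb} for $q\le n+1$, by Tao \cite{Tao26} for $n=2$, and by Hu \cite{Hu26} in general. The symmetric problem is thus closed.

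\begin{thm}[\cite{SZ25,LWZa,Hu26}]\label{thm-known}
Inequality \eqref{BM} holds for all origin-symmetric convex bodies in $\R^n$ if and only if $q\le n+2$.
\end{thm}

Call a convex body \emph{centered} if its centroid is the origin. Hadwiger's inequality gives \eqref{BM} for all centered bodies when $q=n+2$, and for $q=n$ no hypothesis is needed. For $n<q<n+2$, the results above all require origin symmetry.

\begin{prob}
Can origin symmetry in Theorem~\ref{thm-known} be replaced by a condition that only fixes the position of the origin?
\end{prob}

Our first result answers this for the integer index between $n$ and $n+2$.

\begin{thm}\label{thm-centered}
Let $K,L\subset\R^n$ be centered convex bodies. Then \eqref{BM} holds for $q=n+1$, with equality if and only if $K$ and $L$ are dilates.
\end{thm}

We obtain the whole range $q\le n+1$ when the centering comes from a group, which need not contain $-\mathrm{Id}$.

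\begin{thm}\label{thm-group}
Let $G$ be a subgroup of $O(n)$ that fixes no nonzero vector, and let $0<q\le n+1$. Then \eqref{BM} holds for all $G$-invariant convex bodies $K,L\subset\R^n$.
\end{thm}

The group of coordinate reflections gives the inequality of \cite[Theorem~1.6]{LWZa}. New examples are the symmetry group of a regular simplex, and the cyclic group generated by any orthogonal map without eigenvalue $1$. The main content is the range $n<q\le n+1$, for which the proof is self-contained. The range $q<n$ is a routine consequence of the recent preprint \cite{LSX26}.

In the plane we reach the optimal range for arbitrary bodies. Put
\[
I_\alpha(K)=\min_{z\in\R^n}\int_K|x-z|^\alpha\,dx,\qquad\alpha>0 .
\]

\begin{thm}\label{thm-plane}
Let $0<\alpha\le2$ and $q=2+\alpha$. For all convex bodies $K,L\subset\R^2$,
\begin{equation}\label{Had}
I_\alpha(K+L)^{\frac1q}\ge I_\alpha(K)^{\frac1q}+I_\alpha(L)^{\frac1q}.
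\end{equation}
In particular, \eqref{BM} holds whenever the minima defining $I_\alpha(K)$ and $I_\alpha(L)$ are attained at the origin.
\end{thm}

For $\alpha=2$ this is Hadwiger's planar inequality. For origin-symmetric bodies the minimum is attained at the origin, so \eqref{Had} contains Tao's inequality for $2<q<4$, and it fails for $\alpha>2$ by \cite[Theorem~1.4]{LWZa}.

Some condition on the origin is necessary, even below the volume index. For $p>0$, let $M_p(K,L;t)$ be the largest convex body whose support function is at most $((1-t)h_K^p+th_L^p)^{1/p}$. The $L_p$ form of \eqref{BM} is
\begin{equation}\label{Lp}
\tV_q(M_p(K,L;t))^{\frac pq}\ge(1-t)\tV_q(K)^{\frac pq}+t\tV_q(L)^{\frac pq},\qquad0<t<1 .
\end{equation}
It holds on $\cK_o^n$ for $p\ge q$ by \cite{XZ22}. The next theorem sharpens \cite[Theorem~1.3]{LWZa}.

\begin{thm}\label{thm-fail}
\textup{(i)} Inequality \eqref{BM} holds on $\cK_o^n$ if and only if $q\le1$ or $q=n$.

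\textup{(ii)} For $q>n$, inequality \eqref{Lp} holds on $\cK_o^n$ if and only if $p\ge q$.
\end{thm}

These results fall short of the following statement, which we have not been able to prove.

\begin{conj}\label{conj}
For $n<q<n+2$, inequality \eqref{BM} holds for all centered convex bodies in $\R^n$, and \eqref{Had} holds in $\R^n$ with $\alpha=q-n$.
\end{conj}

Following \cite{LWZb} and \cite{Hu26}, we average $|x|^{q-n}$ over directions and normalize by volume, which makes the normalization independent of the direction. In those papers, symmetry ensures that every hyperplane through the origin bisects both bodies. This fails for centered bodies. We replace it by estimates for centered log-concave densities on the line, which reduce to truncated exponentials by the extreme point method of Fradelizi and Gu\'edon \cite{FG04}. The planar proof is different. It adapts Hadwiger's choice of an orthonormal frame to the circle of normals. Intervals of length $\pi/2$ also drive Tao's argument, in other coordinates.

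Section~\ref{sec-2} fixes notation. The counterexamples are in Section~\ref{sec-3}, and the planar theorem is in Section~\ref{sec-4}. Section~\ref{sec-5} contains the one-dimensional tools, which are applied in Sections~\ref{sec-6} and~\ref{sec-7} to prove Theorems~\ref{thm-centered} and~\ref{thm-group}. Section~\ref{sec-8} gives the uniqueness result.

\section{Preliminaries}\label{sec-2}

\subsection{Directional moments}
Write $\alpha=q-n$, $x_\theta=\langle x,\theta\rangle$ and $s_+=\max(s,0)$. Put
\[
J(K)=\int_K|x|^\alpha dx=\frac nq\tV_q(K),\qquad J_\theta(K)=\int_K|x_\theta|^\alpha dx\quad(\alpha>0).
\]
By rotation invariance, there is $c_{n,\alpha}>0$ with
\begin{equation}\label{avg}
J(K)=c_{n,\alpha}\int_{\bS^{n-1}}J_\theta(K)\,d\theta .
\end{equation}
The functionals $J$ and $I_\alpha$ are continuous in the Hausdorff metric. Every convex body is a limit of $C^\infty_+$ bodies, by a smoothing that commutes with $O(n)$; see \cite[Section~3.4]{Sch14}.

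Let $h$ be the support function of a $C^\infty_+$ body in $\cK_o^n$, and let $\phi$ be smooth. We write $J(h+s\phi)$ for the value of $J$ at the body with support function $h+s\phi$. For small $s$ this is smooth in $s$, as one sees in polar coordinates. If $\Psi(s)=J(h+s\phi)^{1/q}$, then
\[
J(h+s(\phi+ch))^{1/q}=(1+cs)\,\Psi\Big(\frac s{1+cs}\Big).
\]
Hence
\begin{equation}\label{hom}
\frac{d^2}{ds^2}\Big|_{s=0}J(h+s(\phi+ch))^{1/q}\quad\text{does not depend on }c\in\R .
\end{equation}

\subsection{The Pr\'ekopa-Leindler inequality}
Let $0<t<1$, and let $f,f_0,f_1\ge0$ be integrable on $\R^d$, with $f((1-t)x+ty)\ge f_0(x)^{1-t}f_1(y)^t$ for all $x,y$. Then
\[
\int f\ge\Big(\int f_0\Big)^{1-t}\Big(\int f_1\Big)^t .
\]
If the three integrals are equal and positive, then $f_1$ agrees almost everywhere with a translate of $f_0$; see \cite[Theorem~12]{Dub77}. The inequality also implies that marginals of log-concave functions are log-concave.

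\section{Failure for arbitrary convex bodies}\label{sec-3}

The positive assertions of Theorem~\ref{thm-fail} are the result of \cite{XZ22} and the classical Brunn-Minkowski inequality. Both counterexamples use translates of thin cones. Nayar and Tkocz \cite{NT13} used translated cones for the Gaussian measure.

\begin{proof}[Proof of Theorem~\ref{thm-fail}\textup{(ii)}]
Suppose \eqref{Lp} holds. Let $D=\{(x_1,x'):|x_1|+|x'|/\varepsilon\le1\}$ and $0<s<1$. The body $D$ is the intersection of the half-spaces $\langle x,u\rangle\le1$ with $u=(\pm1,v/\varepsilon)$, $|v|=1$. At each such $u$, the support functions of $D+se_1$ and $D-se_1$ take the values $1+s$ and $1-s$ in some order. Hence
\[
M_p(D+se_1,D-se_1;\tfrac12)\subset\kappa_pD,\qquad\kappa_p=\Big(\frac{(1+s)^p+(1-s)^p}2\Big)^{1/p},
\]
and \eqref{Lp} gives $J(D+se_1)\le\kappa_p^qJ(D)$. Divide by $\varepsilon^{n-1}$ and let $\varepsilon\to0$. We obtain
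\[
F(s):=\int_\R(1-|r-s|)_+^{n-1}|r|^\alpha dr\le\kappa_p^qF(0).
\]
The first factor of the integrand equals $(1-s+r)_+^{n-1}$ for $r<0$. For $r>0$ it equals $(1+s-r)_+^{n-1}$, except for an error $O(s)$ on $(0,s)$. By scaling, $F(s)=\kappa_q^qF(0)+O(s^{2+\alpha})$. Since $\kappa_p^q=1+\frac12q(p-1)s^2+O(s^4)$ and $\alpha>0$, it follows that $p\ge q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-fail}\textup{(i)}]
The case $q>n$ is contained in (ii). Let $1<q<n$ and $\beta=n-q$, and suppose \eqref{BM} holds on $\cK_o^n$. By continuity it holds for all convex bodies containing the origin.

Let $C=\{x:|x|\le1,\ x_1\ge|x|\cos\varepsilon\}$, and let $\sigma$ be the spherical measure of $C\cap\bS^{n-1}$. Put $F(t)=J(C-te_1)/\sigma$. Then $F^{1/q}$ is concave on $[0,1]$, and $F(0)=1/q$. As $q>1$, the gradient of $|x|^{-\beta}$ is locally integrable, so $F$ is $C^1$ and
\[
F'(0)=\frac\beta\sigma\int_Cx_1|x|^{-\beta-2}dx\le\frac\beta{q-1}.
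\]
Thus $F(t)\le\frac1q\big(1+\frac{\beta t}{q-1}\big)^q$. Letting $\varepsilon\to0$ and using Fatou's lemma, we get, for small $t>0$,
\begin{equation}\label{cone}
\int_0^1r^{n-1}|r-t|^{-\beta}dr\le\frac1q+\frac{\beta t}{q-1}+\frac{\beta^2t^2}{2(q-1)}+O(t^3).
\end{equation}

If $\beta\ge1$, the left side is infinite.

If $\beta<1$ and $n\ge3$, then $q>2$. Expanding $(1-t/r)^{-\beta}$ on $r>t$ shows that the left side is at least
\[
\frac1q+\frac{\beta t}{q-1}+\frac{\beta(\beta+1)t^2}{2(q-2)}-O(t^q).
\]

If $n=2$, then $q<2$, and the left side equals
\[
\frac{t^q}{q(q-1)}+\frac{(1-t)^q}q+\frac{t(1-t)^{q-1}}{q-1}=\frac1q+\frac{\beta t}{q-1}+\frac{t^q}{q(q-1)}+O(t^2).
\]
Each case contradicts \eqref{cone} for small $t$.
\end{proof}

\section{Hadwiger's inequality for all exponents in the plane}\label{sec-4}

In this section $n=2$, $0<\alpha\le2$ and $w(x)=|x|^\alpha$. Let $K\in\cK_o^2$ be of class $C^\infty_+$, with support function $h(\vartheta)$. Put $\nu=(\cos\vartheta,\sin\vartheta)$, $\tau=\nu'$ and $R=h+h''$. The boundary point with normal $\nu$ is $x=h\nu+h'\tau$, and $x'=R\tau$. All weights below are evaluated at $x(\vartheta)$.

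The first variation of $J$ in the direction $\phi$ is $A(\phi)=\int_0^{2\pi}\phi\,wR\,d\vartheta$. Along $h+s\phi$, the point $x$ has velocity $\phi\nu+\phi'\tau$, and $R$ has derivative $\phi+\phi''$. Differentiating again and integrating by parts, we find that the second variation is
\[
Q(\phi)=\int_0^{2\pi}\big[(w+R\,\partial_\nu w)\phi^2-w\phi'^2\big]\,d\vartheta .
\]

\subsection{Stability on a quadrant of normals}

\begin{lem}\label{lem-quadrant}
If a smooth function $\phi\not\equiv0$ vanishes at the four points $\vartheta_0+j\pi/2$, $j=0,1,2,3$, then $Q(\phi)<0$.
\end{lem}

\begin{proof}
By rotation invariance, it suffices to show the following. If $\phi(0)=\phi(\pi/2)=0$, then the contribution of $[0,\pi/2]$ to $Q(\phi)$ is negative unless $\phi$ vanishes there.

Let $v$ be any $C^1$ weight near this arc, and write $\phi=\chi\sin\vartheta$. We have $v'=R\,\partial_\tau v$ and $e_2=\nu\sin\vartheta+\tau\cos\vartheta$. An integration by parts, whose boundary terms $v\chi^2\sin\vartheta\cos\vartheta$ vanish, gives
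\begin{equation}\label{ground}
\int_0^{\pi/2}\big[(v+R\,\partial_\nu v)\phi^2-v\phi'^2\big]
=\int_0^{\pi/2}\big[R\,\partial_2v\,\chi^2\sin\vartheta-v\chi'^2\sin^2\vartheta\big].
\end{equation}
The same identity holds with $\partial_2$ and $\sin$ replaced by $\partial_1$ and $\cos$.

Since $\langle x,\nu\rangle>0$, at each point of the arc $x_1>0$ or $x_2>0$. So $w=w_1+w_2$ with the $C^1$ weights
\[
w_i=\frac{(x_i)_+^2}{(x_1)_+^2+(x_2)_+^2}\,|x|^\alpha .
\]
The weight $w_1$ equals $x_1^2|x|^{\alpha-2}$ where $x_1,x_2\ge0$, equals $|x|^\alpha$ where $x_2\le0$, and vanishes where $x_1\le0$. As $0<\alpha\le2$, we have $\partial_2w_1\le0$ in each region. Likewise $\partial_1w_2\le0$. By \eqref{ground} and its analogue, the contribution of the arc is at most
\[
-\int_0^{\pi/2}\Big[w_1\sin^2\vartheta\,\big((\phi/\sin\vartheta)'\big)^2+w_2\cos^2\vartheta\,\big((\phi/\cos\vartheta)'\big)^2\Big]d\vartheta\le0 .
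\]

Suppose this integral vanishes. The sets $\{x_1>0\}$ and $\{x_2>0\}$ are nonempty relatively open intervals covering $[0,\pi/2]$, so they overlap. We have $\phi=c_1\sin\vartheta$ on the first and $\phi=c_2\cos\vartheta$ on the second. Hence $c_1=c_2=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-plane}}
We may assume that $K$ and $L$ are of class $C^\infty_+$. Put $K_t=(1-t)K+tL$ and $\phi=h_L-h_K$, and fix $t_0\in(0,1)$.

The function $z\mapsto\int_{K_{t_0}}|x-z|^\alpha dx$ is $C^1$ and coercive. A separating line shows that its gradient is nonzero outside the interior of $K_{t_0}$. After a common translation of $K$ and $L$, we may therefore assume that it is minimal at the origin, an interior point. Let $h$, $A$ and $Q$ refer to $K_{t_0}$, and put
\[
\widehat Q(f)=Q(f)-\frac{q-1}q\,\frac{A(f)^2}{J(K_{t_0})}.
\]
Up to a fixed positive factor, this is the second derivative of $J(h+sf)^{1/q}$ at $s=0$. By \eqref{hom}, $\widehat Q(f+ch)=\widehat Q(f)$. By minimality, $\widehat Q(\langle y,\nu\rangle)\ge0$ for all $y\in\R^2$.

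We claim that
\begin{equation}\label{claim}
\widehat Q(\phi+\langle y,\nu\rangle)\le0\quad\text{for some }y\in\R^2 .
\end{equation}
Otherwise $\phi$ is not in the span of $h,\cos,\sin$. These four functions $f_0,\dots,f_3$ then span a four-dimensional space $E$, on which $Q\ge\widehat Q\ge0$. Consider
\[
\Delta(\vartheta)=\det\big(f_i(\vartheta+j\pi/2)\big)_{i,j=0}^3 .
\]
A cyclic permutation of four columns is odd, so $\Delta(\vartheta+\pi/2)=-\Delta(\vartheta)$. Thus $\Delta(\vartheta_0)=0$ for some $\vartheta_0$, and some nonzero $f\in E$ vanishes at all the points $\vartheta_0+j\pi/2$. Lemma~\ref{lem-quadrant} gives $Q(f)<0$, a contradiction. This proves \eqref{claim}.

Let $\Psi(t)=I_\alpha(K_t)^{1/q}$. With $y$ from \eqref{claim}, the function $J(K_t+(t-t_0)y)^{1/q}$ lies above $\Psi$ and agrees with it at $t_0$. It is smooth near $t_0$, with nonpositive second derivative there. Since $t_0$ is arbitrary, for $\varepsilon>0$ and affine $\ell$ the continuous function $\Psi-\varepsilon t^2-\ell$ has no local minimum in $(0,1)$. Hence $\Psi$ is concave, and \eqref{Had} follows by homogeneity. The last assertion follows from $J(K+L)\ge I_\alpha(K+L)$. \qed

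\section{Centered log-concave densities on the line}\label{sec-5}

A density $g$ on $\R$ is centered if $\int xg=0$. By a \emph{needle} we mean a centered density $e^{kx}\one_{[-a,b]}$ with $k\ne0$ and $a,b>0$.

\subsection{Localization}
The next lemma is a variant of the localization theorem of \cite{FG04}. We include their argument.

\begin{lem}\label{lem-local}
Let $l<0<r$, and let $\Phi$ be bounded on $[l,r]$ and continuous except possibly at $0$. If $\int\Phi\gamma\ge0$ for every needle $\gamma$ supported in $[l,r]$, then $\int\Phi g\ge0$ for every centered log-concave density $g$ supported in $[l,r]$.
\end{lem}

\begin{proof}
We may assume that $\Phi$ is continuous, by passing to uniformly bounded continuous majorants that agree with $\Phi$ outside shrinking neighborhoods of $0$.

The centered log-concave probability measures on $[l,r]$, including $\delta_0$, form a weakly compact set $\mathcal P$. The minimum of $\int\Phi$ on its closed convex hull is attained at an extreme point, which lies in $\mathcal P$ by Milman's theorem. Suppose this point is not $\delta_0$. Then it has a density $g$ that is positive and continuous near $0$. For $k\in\R$ write
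\[
g=\min\{g,\tfrac12g(0)e^{kx}\}+\big(g-\tfrac12g(0)e^{kx}\big)_+ .
\]
Both summands are nonzero and log-concave; for the second, use that $\log(e^s-1)$ is concave and increasing. The first moment of the first summand is continuous in $k$. It is positive as $k\to+\infty$ and negative as $k\to-\infty$. So for some $k$ both summands are centered.

By extremality the first summand is then a multiple of $g$, and evaluation at $0$ shows that it is $g/2$. Hence $g=g(0)e^{kx}$ on its support. Finally, $\delta_0$ and the case $k=0$ are weak limits of normalized needles.
\end{proof}

\subsection{Estimates for needles}
After a linear change of variable, a needle has $k=1$. In that case put
\[
m_+=e^b-1,\qquad m_-=1-e^{-a},\qquad d=m_+-m_-,
\]
\[
\mu=\int_0^bxe^x\,dx=\int_0^axe^{-x}\,dx=be^b-m_+=m_--ae^{-a}.
\]
Also let $D(x)=(e^x-1)^2-x^2e^x=e^x\big(4\sinh^2\frac x2-x^2\big)\ge0$.

\begin{lem}\label{lem-needle}
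For a needle with $k=1$,
\begin{enumerate}
\item[(i)] $b<a$ and $\mu\le b^2<1$;
\item[(ii)] $\mu<m_-^2<m_+^2<3\mu$, and hence $0<d<\sqrt\mu$;
\item[(iii)] $D(b)<D(-a)$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\mu<\int_0^\infty xe^{-x}dx=1=\int_0^1xe^xdx$, we have $b<1$. Hence $\mu=b^2\int_0^1se^{bs}ds\le b^2$. The function $\varphi(s)=a^2e^{-as}-b^2e^{bs}$ is strictly decreasing, and $\int_0^1s\varphi=0$. So $\varphi$ changes sign from positive to negative at some $s_0\in(0,1)$. In particular $\varphi(0)>0$, which gives (i).

Regard $a$ and $b$ as functions of $\mu\in(0,1)$. They tend to $0$ with $\mu$, and $da/d\mu=e^a/a$, $db/d\mu=e^{-b}/b$. Then $dm_+/d\mu=1/b>1/a=dm_-/d\mu$, so $m_+>m_-$. Since $a>m_-$, we have $\mu<m_--m_-e^{-a}=m_-^2$. The derivative $d(m_+^2)/d\mu=2(e^b-1)/b$ is increasing, so $m_+^2$ is convex in $\mu$. It follows that $m_+^2\le(e-1)^2\mu<3\mu$. This proves (ii).

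By Taylor's formula, $D'(x)=x^3e^x\int_0^1(1-s)^2e^{sx}ds$. Therefore
\[
\frac d{d\mu}\big(D(-a)-D(b)\big)=\int_0^1(1-s)^2\varphi\,ds
=\int_0^1\Big[\frac{(1-s)^2}s-\frac{(1-s_0)^2}{s_0}\Big]s\varphi\,ds>0 ,
\]
which proves (iii).
\end{proof}

\section{Centered bodies and the index $q=n+1$}\label{sec-6}

\subsection{A product inequality}

\begin{lem}\label{lem-product}
Let $X$ have a centered, compactly supported log-concave probability density. Then for every $s\in\R$,
\begin{equation}\label{product}
\sqrt{\mathbb E(s+X)_+\,\mathbb E(s-X)_+}\ \ge\ \tfrac12\big(\mathbb E|X|+s\big).
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: negative shifts.} Let $s\ge0$. To prove \eqref{product} at $-s$, it suffices to show that for every $\lambda>0$ the function
\[
\Phi(x)=\lambda(x-s)_++\lambda^{-1}(-x-s)_+-|x|+s
\]
has nonnegative expectation. Up to positive factors, this family of functions is preserved by linear changes of variable. By Lemma~\ref{lem-local}, we need only integrate against a needle $\gamma$ with $k=1$. Put
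\[
m=\tfrac12(m_++m_-),\qquad z=\mu-ms,\qquad P_\pm=\int(\pm x-s)_+\gamma .
\]
Then $\int\Phi\gamma=\lambda P_++\lambda^{-1}P_--2z$. So we must show that $P_+P_-\ge z^2$ when $z>0$, that is, when $s<s_*:=\mu/m$.

By Lemma~\ref{lem-needle}, $m\ge\sinh b\ge b$, and so $s_*\le b<a$. Direct integration now gives $P_\pm=z+c\mp y$, where
\[
c=\cosh s-1,\qquad y=\tfrac12sd-(\sinh s-s).
\]
It remains to check that $2zc+c^2\ge y^2$. Since $0\le\sinh s-s\le c$, we have $y^2\le\max\{c^2,s^2d^2/4\}$. Since $c\ge s^2/2$, it suffices to show that $4z+s^2\ge d^2$. We have $4z=4m(s_*-s)\ge s_*^2-s^2$, because $s_*+s\le2m$. Also $s_*\ge d$, because $2md=m_+^2-m_-^2\le2\mu$. This proves the claim.

\emph{Step 2: positive shifts.} For $s>0$, centering gives $\mathbb E(s\pm X)_+=s+\mathbb E(-s\mp X)_+$. Now use $\sqrt{(s+u)(s+v)}\ge s+\sqrt{uv}$ and Step 1.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-centered}}
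Here $\alpha=1$ and $K_t=(1-t)K+tL$.

\begin{prop}\label{prop-dir}
Let $K,L$ be centered with $|K|=|L|$, and let $0<t<1$. For every $\theta\in\bS^{n-1}$,
\begin{equation}\label{dir}
J_\theta(K_t)\ge(1-t)J_\theta(K)+tJ_\theta(L).
\end{equation}
If $J_\theta(K)=J_\theta(L)=J_\theta(K_t)$ for some $\theta$, then $K=L$.
\end{prop}

\begin{proof}
Scale so that $|K|=|L|=1$. Let $X$ and $Y$ be the $\theta$-coordinates of uniform random points in $K$ and $L$. Put
\[
\sigma=\mathbb E|Y|-\mathbb E|X|,\qquad s_0=t\sigma,\qquad s_1=-(1-t)\sigma .
\]
As $(1-t)s_0+ts_1=0$, the arithmetic-geometric mean inequality gives, for either sign,
\[
\big(\pm((1-t)x+ty)_\theta\big)_+\ge(s_0\pm x_\theta)_+^{1-t}(s_1\pm y_\theta)_+^t .
\]
By the Pr\'ekopa-Leindler inequality in $\R^n$,
\begin{equation}\label{half}
\int_{K_t}(\pm x_\theta)_+\,dx\ge\big(\mathbb E(s_0\pm X)_+\big)^{1-t}\big(\mathbb E(s_1\pm Y)_+\big)^t .
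\end{equation}
The sum of the two left sides is $J_\theta(K_t)$, and it is at least twice their geometric mean. Hence Lemma~\ref{lem-product} yields
\[
J_\theta(K_t)\ge(\mathbb E|X|+s_0)^{1-t}(\mathbb E|Y|+s_1)^t .
\]
Both bases equal $(1-t)\mathbb E|X|+t\,\mathbb E|Y|$. This proves \eqref{dir}.

For the last assertion we adapt an argument of \cite{Hu26}. Now $\sigma=0$. For each sign, all three integrals in \eqref{half} equal $\frac12\mathbb E|X|$. By the equality case of the Pr\'ekopa-Leindler inequality,
\[
L\cap\{\pm x_\theta\ge0\}=\big(K\cap\{\pm x_\theta\ge0\}\big)+v_\pm
\]
for some vectors $v_\pm$, which must be orthogonal to $\theta$. Comparing the sections by $\theta^\perp$ gives $v_+=v_-$. So $L$ is a translate of $K$. Both are centered, so $K=L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-centered}]
Write the two bodies as $r_0K$ and $r_1L$ with $|K|=|L|=1$, and let $t=r_1/(r_0+r_1)$. By \eqref{avg}, \eqref{dir} and the concavity of the $q$-th root,
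\begin{align*}
J(r_0K+r_1L)^{\frac1q}=(r_0+r_1)J(K_t)^{\frac1q}
&\ge(r_0+r_1)\big((1-t)J(K)+tJ(L)\big)^{\frac1q}\\
&\ge r_0J(K)^{\frac1q}+r_1J(L)^{\frac1q}.
\end{align*}
If equality holds, then $J(K)=J(L)$, and by continuity \eqref{dir} is an equality for every $\theta$. The function $\theta\mapsto J_\theta(K)-J_\theta(L)$ has mean zero, so it vanishes somewhere. Proposition~\ref{prop-dir} gives $K=L$. Conversely, dilates give equality.
\end{proof}

\section{The second variation and proof of Theorem~\ref{thm-group}}\label{sec-7}

Call an even function $w$ on $\R$ \emph{admissible} if its restriction to $[0,\infty)$ is smooth, positive, concave and nondecreasing. Derivatives of $w$ are always taken away from $0$.

\subsection{A four-dimensional quadratic form}
Fix a needle $\gamma=e^x\one_{[-a,b]}$. For $z=(\eta_+,\beta_+,\eta_-,\beta_-)\in\R^4$, define $Q_w=Q_w^++Q_w^-$ by
\begin{align*}
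Q_w^+&=\eta_+^2\int_0^bwe^x\,dx+2\eta_+\beta_+w(b)e^b+\beta_+^2\big(w'(b)+w(b)\big)e^b,\\
Q_w^-&=\eta_-^2\int_0^awe^{-x}\,dx+2\eta_-\beta_-w(a)e^{-a}+\beta_-^2\big(w'(a)-w(a)\big)e^{-a}.
\end{align*}
For an affine function $\omega(x)=A+Bx$, define the linear functional
\[
\ell_\omega(z)=\eta_+\int_0^b\omega e^x\,dx+\beta_+\omega(b)e^b+\eta_-\int_{-a}^0\omega e^x\,dx+\beta_-\omega(-a)e^{-a}.
\]
These are the second variation of $\int w\gamma$ and the first variation of $\int\omega\gamma$, when the two halves of $\gamma$ are multiplied by $e^{t\eta_\pm}$ and the endpoints move outward with speeds $\beta_\pm$.

\begin{lem}\label{lem-form}
If $w$ is admissible and $\ell_1(z)=\ell_x(z)=0$, then $Q_w(z)\le0$.
\end{lem}

\begin{proof}
The form $Q_w$ is linear in $w$, and for $x\ge0$,
\[
w(x)=w(0)+w'(\infty)x+\int_0^\infty\min(x,R)\,(-w''(R))\,dR .
\]
So it suffices to treat the weights $1$, $|x|$ and $\min(|x|,R)$ with $R\ne a,b$. For $R<b$ we have $Q_{\min(|x|,R)}\le R\,Q_1$, and for $R>a$ we have $Q_{\min(|x|,R)}=Q_{|x|}$. Three cases remain.

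In each case $Q_w$ will have signature $(2,2)$. We show that the dual form $Q_w^*(\ell_\omega)$ is positive definite in $(A,B)$. The vectors representing the functionals $\ell_\omega$ then span a maximal positive subspace. Its orthogonal complement is $\{\ell_1=\ell_x=0\}$, and $Q_w$ is therefore negative definite there.

Integration by parts gives
\begin{align*}
\ell_\omega={}&(A+Bb)e^b(\eta_++\beta_+)-(A+Bm_+)\eta_+\\
&+(A-Bm_-)\eta_-+(A-Ba)e^{-a}(\beta_--\eta_-).
\end{align*}

\emph{Case 1: $w=1$.} Here $Q_w^+=e^b(\eta_++\beta_+)^2-\eta_+^2$ and $Q_w^-=\eta_-^2-e^{-a}(\beta_--\eta_-)^2$. The two dual forms are
\begin{align}
(A+Bb)^2e^b-(A+Bm_+)^2&=m_+A^2+2\mu AB-D(b)B^2,\notag\\
(A-Bm_-)^2-(A-Ba)^2e^{-a}&=m_-A^2-2\mu AB+D(-a)B^2.\label{left}
\end{align}
Their sum is positive definite by Lemma~\ref{lem-needle}(iii).

\emph{Case 2: $w=|x|$.} With respect to $Q_w^\pm$, the corresponding parts of $\ell_1$ and $\ell_x$ are represented by $(\eta_\pm,\beta_\pm)=(\mp1,1)$ and $(\pm1,0)$. The two dual forms are therefore
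\[
A^2\pm2m_\pm AB+\mu B^2 .
\]
Each has signature $(1,1)$, since $\mu<m_\pm^2$. Their sum $2A^2+2dAB+2\mu B^2$ is positive definite, since $d^2<\mu$.

\emph{Case 3: $w=\min(|x|,R)$ with $b<R<a$.} The form $Q_w^+$ is as in Case 2, while
\[
Q_w^-=(1-e^{-R})\eta_-^2-Re^{-a}(\beta_--\eta_-)^2 .
\]
Using $R/(1-e^{-R})\ge1+R/2$, \eqref{left} and $D\ge0$, we obtain
\[
R\,Q_w^*(\ell_\omega)\ge RN+m_-A^2-2\mu AB,
\]
where
\[
N=\tfrac32A^2+(2m_+-m_-)AB+(\mu+\tfrac12m_-^2)B^2 .
\]
The form $N$ is nonnegative, because
\[
(m_+-\tfrac12m_-)^2=(d+\tfrac12m_-)^2\le\tfrac32d^2+\tfrac34m_-^2\le\tfrac32(\mu+\tfrac12m_-^2).
\]
Hence it suffices to show that $bN+m_-A^2-2\mu AB$ is positive definite. Its matrix has entries
\[
M_{11}=\tfrac32b+m_-,\qquad M_{12}=\delta-\tfrac12bm_-,\qquad M_{22}=b(\mu+\tfrac12m_-^2),
\]
where $\delta=bm_+-\mu=e^b-1-b$. Since $0\le\delta\le\mu\le b^2$,
\[
M_{12}^2\le\delta^2+\tfrac14b^2m_-^2\le b^2(\mu+\tfrac14m_-^2)<M_{11}M_{22}.\qedhere
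\]
\end{proof}

\subsection{A Hardy-type inequality}

\begin{lem}\label{lem-hardy}
Let $g$ be a centered log-concave density supported in $[l,r]$, where $l<0<r$. Let $w$ be admissible and $\omega$ affine. Let $\xi$ be $C^1$ on $[l,0]$ and on $[0,r]$, with $\xi(0)=0$. Then $\int\Phi g\ge0$, where
\[
\Phi=\frac{\omega^2}w+2w\Big(\frac\omega w\Big)'\xi+w\xi'^2-w(\log w)''\xi^2 .
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem-local}, we may assume that $g=\gamma$ is a needle. Replacing $w(x)$, $\omega(x)$, $\xi(x)$ by $w(\kappa x)$, $\omega(\kappa x)$, $\xi(\kappa x)/\kappa$ turns $\Phi(x)$ into $\Phi(\kappa x)$. So we may also assume that $k=1$.

Put $\rho=we^x$, $v=\omega/w-(\rho\xi)'/\rho$, $\beta_+=\xi(b)$ and $\beta_-=-\xi(-a)$. Integrating by parts and using $(\log\rho)''=(\log w)''$, we get
\[
\int_0^b\Phi\gamma=\int_0^bv^2\rho+2\beta_+\omega(b)e^b-\beta_+^2\rho'(b),\qquad
\int_0^bv\rho=\int_0^b\omega e^x-\beta_+\rho(b).
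\]
Insert the bound $v^2\ge2\eta_+v-\eta_+^2$, and argue in the same way on $[-a,0]$ with $\eta_-$. For all $\eta_\pm\in\R$, this gives
\[
\int\Phi\gamma\ge2\ell_\omega(z)-Q_w(z).
\]
The equations $\ell_1(z)=\ell_x(z)=0$ form a linear system for $(\eta_+,\eta_-)$ with determinant $-\mu(m_++m_-)\ne0$. For its solution, $\ell_\omega(z)=0$, and $Q_w(z)\le0$ by Lemma~\ref{lem-form}.
\end{proof}

\subsection{Local concavity at centered bodies}

\begin{prop}\label{prop-local}
Let $0<\alpha\le1$, let $K$ be a centered $C^\infty_+$ body, and let $\phi\in C^\infty(\bS^{n-1})$. Let $K_t$ have support function $h_K+t\phi$. Suppose that $|K_t|$ and $\int_{K_t}x\,dx$ have zero derivative at $t=0$. Then
\[
\frac{d^2}{dt^2}\Big|_{t=0}J_\theta(K_t)\le0\qquad\text{for every }\theta\in\bS^{n-1}.
\]
\end{prop}

\begin{proof}
For small $t$, let $f(t,x)$ be the $(n-1)$-dimensional volume of the section of $K_t$ by $\theta^\perp+x\theta$. The set $\{(t,y):y\in K_t\}$ is convex, so $f$ is log-concave in $(t,x)$. Its support in $x$ is an interval $[l_t,r_t]$ whose endpoints are affine in $t$. The Morse lemma with parameters, applied at the two extreme points in direction $\theta$, gives
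\begin{equation}\label{morse}
f(t,x)=\big((r_t-x)(x-l_t)\big)^{\frac{n-1}2}H(t,x),
\end{equation}
with $H$ smooth and positive up to the boundary. Write $g=f(0,\cdot)$ and $\dot f=\partial_tf(0,\cdot)$. The hypotheses say that
\[
\int xg=0,\qquad\int\dot f=\int x\dot f=0 .
\]

Let $w$ be admissible, and put $F(t)=\int wf(t,\cdot)$. We first show that $F''(0)\le0$. There is an affine function $\omega$ with
\[
\int_{\pm x>0}\omega g=\int_{\pm x>0}w\dot f\qquad\text{for both signs},
\]
because this linear system has nonzero determinant. Define $\xi$ by
\[
(wg\xi)(x)=\int_0^x(\omega g-w\dot f).
\]
Then $\xi(0)=0$, and $wg\xi$ vanishes at $l_0$ and $r_0$. By \eqref{morse}, $\xi$ is smooth on $[l_0,0]$ and on $[0,r_0]$, and its values at $l_0$ and $r_0$ are $\partial_tl_t$ and $\partial_tr_t$.

Thus, for small $t$, the map $T_t(x)=x+t\xi(x)$ sends these two intervals diffeomorphically onto $[l_t,0]$ and $[0,r_t]$. Changing variables,
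\[
F(t)=\int e^{\Lambda(t,x)}wg\,dx,\qquad
\Lambda=\log\frac{w(T_t)}w+\log\frac{f(t,T_t)}g+\log(1+t\xi').
\]
By \eqref{morse} and the boundary values of $\xi$, the $t$-derivatives of $\Lambda$ are bounded. At $t=0$, the definition of $\xi$ and the log-concavity of $f$ give
\[
\partial_t\Lambda=\frac{w\dot f+(wg\xi)'}{wg}=\frac\omega w,\qquad
\partial_t^2\Lambda\le(\log w)''\xi^2-\xi'^2 .
\]
Consequently,
\begin{equation}\label{second}
F''(0)\le\int\Big[\frac{\omega^2}w-w\xi'^2+w(\log w)''\xi^2\Big]g .
\end{equation}
Since $\omega$ is affine, we also have
\begin{equation}\label{orth}
0=\int\omega\dot f=\int\frac\omega w\big(\omega g-(wg\xi)'\big)=\int\Big[\frac{\omega^2}w+w\Big(\frac\omega w\Big)'\xi\Big]g .
\end{equation}
Subtracting twice \eqref{orth} from \eqref{second} gives $F''(0)\le-\int\Phi g$. This is nonpositive by Lemma~\ref{lem-hardy}.

Finally, take $w=(|x|+\varepsilon)^\alpha$, and substitute $x=r_ty$ and $x=l_ty$, $0\le y\le1$, on the two halves. The functions $w$, $xw'$ and $x^2w''$ converge boundedly on compact sets as $\varepsilon\to0$. So $F''(0)$ tends to the second derivative of $J_\theta(K_t)$ at $0$.
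\end{proof}

\subsection{Proof of Theorem~\ref{thm-group}}
The centroid of a $G$-invariant body is fixed by $G$, so every such body is centered. Put $K_t=(1-t)K+tL$.

\emph{The range $n<q\le n+1$.} We may assume that $K$ and $L$ are of class $C^\infty_+$. Fix $t_0\in(0,1)$, and let $h$ be the support function of $K_{t_0}$. Choose $c$ so that the first variation of volume in the direction $\phi=h_L-h_K+ch$ vanishes. The bodies with support functions $h+s\phi$ are $G$-invariant, hence centered. So Proposition~\ref{prop-local} applies.

We integrate its conclusion over $\theta$, using \eqref{avg}; polar coordinates justify differentiating under the integral. The second derivative of $J(h+s\phi)$ at $s=0$ is therefore nonpositive. Since $q>1$, so is that of $J(h+s\phi)^{1/q}$. By \eqref{hom}, the function $J(K_t)^{1/q}$ has nonpositive second derivative at $t_0$. Hence it is concave, and \eqref{BM} follows.

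\emph{The range $0<q\le n$.} The case $q=n$ is classical. For $q<n$ we use the theorem of Liu, Sun and Xiong \cite[Theorem~1.1]{LSX26}, which extends the symmetric logarithmic Brunn-Minkowski inequality of \cite{OAI26}. It states that for centered bodies $K_0,K_1$ and $0<t<1$,
\[
\big|\{x:\langle x,u\rangle\le h_{K_0}(u)^{1-t}h_{K_1}(u)^t\text{ for all }u\in\bS^{n-1}\}\big|\ge|K_0|^{1-t}|K_1|^t .
\]
The deduction is in the manner of Saroglou \cite{Sar16}. Let $B$ be the unit ball, and apply the theorem to the $G$-invariant bodies $K\cap e^{s_0}B$ and $L\cap e^{s_1}B$. This gives
\[
|K_t\cap e^{(1-t)s_0+ts_1}B|\ge|K\cap e^{s_0}B|^{1-t}|L\cap e^{s_1}B|^t .
\]
We have $J(K)=(n-q)\int_\R|K\cap e^sB|\,e^{(q-n)s}ds$. So the Pr\'ekopa-Leindler inequality in $s$ yields $J(K_t)\ge J(K)^{1-t}J(L)^t$. By homogeneity, this implies \eqref{BM}. \qed

\begin{rmk}
For $n=2$, Theorem~\ref{thm-group} extends to all $0<q\le4$. Indeed, for $\alpha\ge1$ the minimizer in $I_\alpha$ is unique by strict convexity. It is thus the origin for a $G$-invariant body, and Theorem~\ref{thm-plane} applies.
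\end{rmk}

\begin{rmk}
Two obstacles separate these arguments from Conjecture~\ref{conj}. First, a Minkowski combination of centered bodies need not be centered, so Proposition~\ref{prop-local} cannot simply be integrated. We avoided this only for $\alpha=1$, by the direct argument of Section~\ref{sec-6}. Secondly, the one-dimensional inequality does not persist up to $\alpha=2$. For the uniform density on $[-1,1]$, with $w=|x|^\alpha$, $\eta_\pm=-1$ and $\beta_\pm=1$, the analogue of $Q_w$ equals $2(\alpha^2-\alpha-1)/(1+\alpha)$. This is positive for $\alpha>\frac12(1+\sqrt5)$.
\end{rmk}

\section{A uniqueness consequence}\label{sec-8}

The $(1,q)$-th dual curvature measure $\tC_{1,q}(K,\cdot)$ of \cite{LYZ18} is the image of the measure $\frac1n|x|^{q-n}d\mathcal H^{n-1}$ on $\partial K$ under the Gauss map $\nu$. In \cite[Corollary~8.4]{LWZa}, uniqueness for $q=n+1$ was proved among unconditional $C^2_+$ bodies. Neither symmetry nor smoothness is needed.

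\begin{cor}
If $K,L\subset\R^n$ are centered convex bodies and $\tC_{1,n+1}(K,\cdot)=\tC_{1,n+1}(L,\cdot)$, then $K=L$.
\end{cor}

\begin{proof}
Let $q=n+1$ and $\lambda=(|K|/|L|)^{1/n}$. Apply \eqref{dir} to $K$ and $\lambda L$, and differentiate at $t=0$. The first variation formula for a continuous density gives
\begin{equation}\label{mink}
\int_{\partial K}(\lambda h_L-h_K)(\nu)\,|x_\theta|\,d\mathcal H^{n-1}\ge\lambda^qJ_\theta(L)-J_\theta(K).
\end{equation}
By the divergence theorem, $\int_{\partial K}h_K(\nu)|x|=qJ(K)$. By the hypothesis, $\int_{\partial K}h_L(\nu)|x|=qJ(L)$. Averaging \eqref{mink} over $\theta$ therefore yields
\[
(q\lambda-\lambda^q)J(L)\ge(q-1)J(K).
\]
Now $q\lambda-\lambda^q\le q-1$, with equality only at $\lambda=1$. So $J(L)\ge J(K)$, and by symmetry $J(L)=J(K)$. It follows that $\lambda=1$ and, by continuity, that \eqref{mink} is an equality for every $\theta$.

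Choose $\theta$ with $J_\theta(K)=J_\theta(L)$, and let $K_t=(1-t)K+tL$. The two functions $t\mapsto\int_{K_t}(\pm x_\theta)_+dx$ are log-concave. Each takes equal values at $t=0$ and $t=1$, because $K$ and $L$ are centered. Their derivatives at $0$ are thus nonnegative, and they sum to zero by equality in \eqref{mink}. Hence both functions are constant, and Proposition~\ref{prop-dir} gives $K=L$.
\end{proof}

\end{document}
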